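# The signed isomorphism theorem for random interlacements on every transient graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sznitman's isomorphism theorem expresses $|\varphi+\sqrt{2u}|$, where $\varphi$ is the Gaussian free field, in terms of random interlacements at level $u$. Its signed refinement, due to Sznitman and to Drewitz, Prévost and Rodriguez, is known only under an extra hypothesis on the graph. We prove a signed isomorphism on every transient weighted graph. It contains a correction given by the flux of each sign cluster at infinity. We determine exactly on which trees the correction vanishes. In particular, the uncorrected identity fails on a tree of maximal degree three with unit weights, which answers a question of Drewitz, Prévost and Rodriguez. We also prove Prévost's conjecture that the critical level of the cable free field never lies in $(0,\infty)$.

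## 1. Introduction

### 1.1 Setting and previous results

Let $G$ be a connected, locally finite, transient graph with conductances $c_e>0$. Its cable system $\widetilde G$ is obtained by replacing each edge $e$ by an interval of length $1/(2c_e)$. Let $g$ be the Green function of Brownian motion on $\widetilde G$, and let $\varphi$ be the continuous centred Gaussian field with covariance $g$. Let $\ell_u$ be the continuous local time field of an independent random interlacement at level $u>0$. Put
$$a=\sqrt{2u},\qquad \mathcal I^u=\{\ell_u>0\},\qquad \Psi=\sqrt{\varphi^2+2\ell_u}.$$
A *cluster* of a continuous function $f$ is a connected component of $\{f\ne0\}$. We write $C_x(f)$ for the cluster containing $x$, and $C_A(f)=\bigcup_{x\in A}C_x(f)$. We omit $f$ when $f=\varphi$.

This setting includes graphs with killing, as in [DPR22]. Their cable systems have an extra half-open cable at each vertex. Subdividing each such cable into infinitely many edges gives a graph without killing, with the same diffusion, free field and interlacement. In that case "unbounded" means containing infinitely many of the original vertices.

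Sznitman [S12] proved that $\Psi$ has the law of $|\varphi+a|$ on the vertices, and Lupu [L16] extended this to $\widetilde G$. This identity does not describe the signs of $\varphi+a$. Let $\eta^0$ equal $\varphi$ on the negative clusters of $\varphi$ that do not meet $\mathcal I^u$, and equal $\Psi$ elsewhere. The signed isomorphism is the statement
$$\eta^0\ \text{ has the law of }\ \varphi+a\quad\text{for every }u>0.\tag{Isom}$$

Sznitman [S16] proved (Isom) when the clusters of $\varphi$ are bounded and $g$ satisfies a boundedness condition. The best general result I know is that of Drewitz, Prévost and Rodriguez [DPR22, Theorem 1.1]. They show that clusters of $\varphi$ always have finite capacity, that boundedness of the clusters implies (Isom), and that (Isom) is equivalent to
$$\mathbb E\big[e^{-u\operatorname{cap}C_x};\ \varphi_x>0\big]=\mathbb P(\varphi_x>\sqrt{2u})\quad\text{for all }u,x.\tag{Law$_0$}$$

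Two problems were left open.

1. Is there a graph on which (Isom) and (Law$_0$) fail? This is asked in [DPR22, Section 1].
2. Let $\tilde h_*$ be the infimum of the levels $\lambda$ such that $\{\varphi\ge\lambda\}$ a.s. has no unbounded component. Under (Law$_0$), [DPR22] shows that $\tilde h_*\notin(0,\infty)$. Prévost constructs graphs with $\tilde h_*=\infty$, and conjectures in [P23, Section 1] that $\tilde h_*\notin(0,\infty)$ on every transient graph.

Mönch [M26] recently determined the loop soup percolation threshold on a large class of trees, including trees with unbounded sign clusters. To my knowledge, both problems above remained open, and no signed isomorphism was known on general transient graphs.

### 1.2 New results

Fix an exhaustion $B_1\subset B_2\subset\cdots$ of $\widetilde G$ by finite unions of closed cables. For a finite set $A$, let $K_n(A,f)$ be the closure of the union of the components of $B_n\cap\{f\neq0\}$ that meet $A$. Write $e_K$ for the equilibrium measure of $K$. Define the *flux at infinity* of a cluster $C$ of $f$ by
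$$M(C)=\limsup_{n\to\infty}\ \big\langle e_{K_n(\{x\},f)},|f|\big\rangle,\qquad x\in C.$$
This does not depend on $x$, because any two points of $C$ are joined in $C\cap B_n$ for large $n$. It depends only on $C$ and on the restriction of $|f|$ to $C$. If $\overline C$ is compact, then $M(C)=0$, since $f$ vanishes on $\partial C$. We write $M_x$ for the flux of $C_x(\varphi)$.

**Theorem 1 (signed isomorphism).** *Let $G$ be any transient weighted graph.*

*(a) Almost surely, for every cluster of $\varphi$, the limsup defining $M(C)$ is a finite limit. Any two exhaustions a.s. give the same values.*

*(b) Given $\varphi$ and $\ell_u$, retain each negative cluster $C$ of $\varphi$ that does not meet $\mathcal I^u$, independently, with probability*
$$\exp\big(-\sqrt{2u}\,M(C)\big).$$
*Let $\eta=\varphi$ on the retained clusters, and $\eta=\sqrt{\varphi^2+2\ell_u}$ elsewhere. Then $\eta$ has the law of $\varphi+\sqrt{2u}$.*

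Squaring and restricting to the vertices gives the theorem of [S12]. When all fluxes vanish, (b) is (Isom). The flux also governs the conditional laws given the modulus of the field.

**Theorem 2.** *Almost surely, every cluster of $\Psi$ or of $\varphi+a$ with finite capacity has finite flux. Moreover:*

*(a) Given $|\varphi+a|$, the signs of the clusters of $\varphi+a$ are independent. A cluster $C$ is negative with probability $(1+e^{2aM(C)})^{-1}$ if $\operatorname{cap}C<\infty$, and with probability $0$ otherwise.*

*(b) Let $C=C_x(\Psi)$, and let $N_x$ be the number of interlacement trajectories whose local time is not identically zero on $C$. If $\operatorname{cap}C=\infty$, then $N_x=\infty$ a.s. If $\operatorname{cap}C<\infty$, then*
$$\mathbb P(N_x=k\mid\Psi)=\frac{(aM(C))^{2k}}{(2k)!\,\cosh(aM(C))},\qquad k\ge0 .$$

**Corollary 3.** *The following hold on every transient weighted graph.*

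*(a) (Isom) holds if and only if a.s. all clusters of $\varphi$ have zero flux. For any fixed $u>0$, this is equivalent to the a.s. statement that every cluster of $\Psi$ meeting $\mathcal I^u$ has infinite capacity.*

*(b) (Isom) holds whenever the range of the random walk a.s. has infinite capacity. In particular, it holds on every graph with killing on which the walk is a.s. killed.*

*(c) Let $\lambda,v\ge0$, $b=\sqrt{\lambda^2+2v}$ and $C=C_x(\varphi-\lambda)$. Then*
$$\mathbb E\big[e^{-v\operatorname{cap}C-(b-\lambda)M(C)};\ \varphi_x>\lambda\big]=\mathbb P(\varphi_x>b).$$

*(d) $\tilde h_*\notin(0,\infty)$.*

Now let $G$ be a tree with root $o$. The random walk from $o$ converges to a ray $\xi=(\xi_0=o,\xi_1,\dots)$, whose law $\nu$ is the harmonic measure. Let $q_k(\xi)$ be the effective conductance from $\xi_k$ to infinity after all edges of $\xi$ are deleted.

**Theorem 4.** *On a transient weighted tree, (Isom) fails if and only if the set of rays satisfying*
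$$\inf_k g(\xi_k,\xi_k)>0\qquad\text{and}\qquad\sum_{k\ge0}q_k(\xi)\sqrt{g(\xi_k,\xi_k)}<\infty\tag{1.1}$$
*has positive harmonic measure.*

**Corollary 5.** *Let $\beta\ge0$. In the rooted binary tree, replace each edge between generations $n-1$ and $n$ by a path of $\lceil n^\beta\rceil$ edges of unit weight. Then (Isom) and (Law$_0$) hold if $\beta\le2$, and fail if $\beta>2$.*

The proofs use the exploration martingale of Lupu–Werner [LW18] and Ding–Wirth [DW20]. The flux is the absolute value of its limit. Cameron–Martin shifts were applied to bounded clusters in [DPR23]. The second moment argument in Section 5 follows Lyons' method for percolation on trees [LP16, Chapter 5]. Poisson variables conditioned on parity, as in Theorem 2(b), also occur in Werner's switching identity [W25], which we do not use.

## 2. Preliminaries

### 2.1 Potential theory

Call a set *simple* if it is compact and has finitely many components. For simple $K$, let $T_K$ be its hitting time by the Brownian motion $X$, and put
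$$H_Kf(z)=E_z[f(X_{T_K});\,T_K<\infty],\qquad h_K=H_K1 .$$
Let $g^K$ be the Green function killed on $K$. The measure $e_K$ is carried by the finite set $\partial K$, has mass $\operatorname{cap}K$, and satisfies $h_K(z)=\langle e_K,g(z,\cdot)\rangle$. For simple $K\subset B$, the sweeping identity and the decomposition $g=g^K+H_Kg$ give
$$\langle e_B,H_Kf\rangle=\langle e_K,f\rangle,\qquad \langle e_B,g^K(z,\cdot)\rangle=(h_B-h_K)(z),\qquad \langle e_B,h_B-h_K\rangle=\operatorname{cap}B-\operatorname{cap}K.\tag{2.1}$$

For an arbitrary set $D$, define $\operatorname{cap}D=\sup_S\operatorname{cap}S$, $h_D=\sup_Sh_S$ and $g^D=\inf_Sg^S$, over finite $S\subset D$. These definitions extend the previous ones and are continuous along increasing unions. The kernel $g^D$ is the covariance of
$$\varphi^D:=\varphi-\mathbb E[\varphi\mid\varphi|_D],$$
so $g^{\overline D}=g^D$.

Suppose $\operatorname{cap}D<\infty$. For finite $S\subset S'$, the variable $\langle e_{S'}-e_S,\varphi\rangle$ has variance $\operatorname{cap}S'-\operatorname{cap}S$. Hence, along the finite subsets of $D$, $\langle e_S,\varphi\rangle$ converges in $L^2$ to a variable $U$ with variance $\operatorname{cap}D$, and $h_D(z)=\mathbb E[U\varphi_z]$. So $h_D$ is continuous and equals $1$ on $\overline D$. For finite $S\subset\overline D$ we get $\mathbb E[(U-\langle e_S,\varphi\rangle)^2]=\operatorname{cap}D-\operatorname{cap}S$. It follows that $\operatorname{cap}\overline D=\operatorname{cap}D$ and $h_{\overline D}=h_D$.

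### 2.2 Known facts

We use the following results, which hold on every transient weighted graph.

**(F1) Unsigned isomorphism** ([S12]; [L16, Proposition 6.3]; [DPR22, (1.7)]). The field $\varphi^2+2\ell_u$ has the law of $(\varphi+a)^2$.

**(F2) Sign symmetry** ([L16]). Given $|\varphi|$, the signs of the clusters of $\varphi$ are independent and uniform.

**(F3) Strong Markov property** ([L16]; see also [LW18], [DW20]). Let $K$ be a random simple set such that $\{K\subset O\}$ is determined by $\varphi|_O$ for every open $O$. Given $(K,\varphi|_K)$, the field $\varphi$ is Gaussian with mean $H_K\varphi$ and covariance $g^K$. This applies to $K_n(A,\varphi)$, and to its union with a deterministic simple set.

**(F4) Structure of interlacements** ([L16]; [DPR22, Section 2.5]). The interlacement is a Poisson process of trajectories with intensity proportional to $u$, and $\ell_u$ is the sum of their local times. After its first visit to a given vertex, a trajectory moves on the vertices as a random walk. The set where a trajectory has positive local time is connected and contains all the vertices it visits.

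We also use the Cameron–Martin formula: if a field $\Phi$ and a variable $Y$ are jointly Gaussian, then
$$\mathbb E\big[e^{Y-\mathbb EY-\operatorname{Var}(Y)/2}F(\Phi)\big]=\mathbb E\big[F(\Phi+\operatorname{Cov}(\Phi,Y))\big].$$
A *test function* is a bounded continuous function of finitely many coordinates. Test functions determine finite measures on $C(\widetilde G,\mathbb R)$.

### 2.3 The unsigned isomorphism off a set

**Lemma 6.** *Let $b\ge0$, $v>0$ and $a^2=b^2+2v$. Let $D$ be a deterministic set of finite capacity. For every test function $F$,*
$$\mathbb E\Big[F\big((\varphi^D+b(1-h_D))^2+2\ell_v\big);\ \ell_v|_D=0\Big]=e^{-v\operatorname{cap}D}\,\mathbb E\Big[F\big((\varphi^D+a(1-h_D))^2\big)\Big].$$
*Also, $\mathbb P(\ell_v|_D=0)=e^{-v\operatorname{cap}D}$ for every $D$, including sets of infinite capacity.*

*Proof.* By (F1) and superposition of Poisson processes, $(\varphi+b)^2+2\ell_v$ has the law of $(\varphi+a)^2$. Let $S$ be finite. Apply this identity to the function
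$$\zeta\mapsto F(\zeta)\,(t/2\pi)^{|S|/2}\exp\Big(-\frac t2\sum_{z\in S}\zeta_z\Big)$$
and let $t\to\infty$. Let $p_S$ be the density of $\varphi|_S$. Given $\varphi|_S=-b\mathbf 1$, the field $\varphi$ has the law of $\varphi^S-bh_S$. Dominated convergence therefore gives
$$p_S(-b\mathbf 1)\,\mathbb E\big[F((\varphi^S+b(1-h_S))^2+2\ell_v);\ \ell_v|_S=0\big]=p_S(-a\mathbf 1)\,\mathbb E\big[F((\varphi^S+a(1-h_S))^2)\big].$$
Since $p_S(-b\mathbf 1)=p_S(0)e^{-b^2\operatorname{cap}S/2}$, this is the claim for $S$.

Now let $S$ increase to a countable dense subset of $D$. Then $\operatorname{cap}S$, $h_S$ and $g^S$ converge to $\operatorname{cap}D$, $h_D$ and $g^D$. By continuity of $\ell_v$, the events $\{\ell_v|_S=0\}$ decrease to $\{\ell_v|_D=0\}$. This proves the first claim. With $F=1$, the limit needs no assumption on $\operatorname{cap}D$. ∎

## 3. Shifting the field on unbounded clusters

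Fix a finite nonempty set $A\subset\widetilde G$. Almost surely $\varphi$ has no zero on $A$. For $n$ such that $A\subset B_n$, and $t\in\mathbb R$, put
$$K_n=K_n(A,\varphi),\qquad Y_n=\langle e_{K_n},\varphi\rangle,\qquad Z_n^t=\exp\big(tY_n-\tfrac{t^2}2\operatorname{cap}K_n\big).$$
The $\sigma$-fields $\mathcal F_n=\sigma(K_n,\varphi|_{K_n})=\sigma(\varphi1_{K_n})$ increase and generate $\mathcal F_A:=\sigma(\varphi1_{C_A})$. The sets whose closures are the $K_n$ increase to $C_A$. By §2.1, $\operatorname{cap}K_n\uparrow\operatorname{cap}C_A$ and $g^{K_n}\to g^{C_A}$. Also $h_{K_n}\to h_{C_A}$ when $\operatorname{cap}C_A<\infty$.

We will repeatedly use the following observation. A continuous function that agrees with $\varphi$ on $K_n$ has the same set $K_n$. One that agrees with $\varphi$ on $\overline{C_A}$ has the same clusters meeting $A$, with the same fluxes. This applies to $\varphi+t(1-h_{K_n})$ and to $\varphi+t(1-h_{C_A})$, respectively.

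**Proposition 7.**

*(i) Almost surely $\operatorname{cap}C_A<\infty$, and $Y_n$ has a finite limit $Y_A$.*

*(ii) For $t\in\mathbb R$ and measurable $F\ge0$,*
$$\mathbb E\big[F(\varphi+t);\ \operatorname{cap}C_A(\varphi+t)<\infty\big]=\mathbb E\Big[e^{tY_A-\frac{t^2}2\operatorname{cap}C_A}\,F\big(\varphi+t(1-h_{C_A})\big)\Big].\tag{3.1}$$

*(iii) For $t\ge0$, a.s. every negative cluster of $\varphi+t$ has finite capacity.*

*(iv) Almost surely $Y_A=\sum_C\operatorname{sgn}(\varphi|_C)\,M(C)$, where the sum is over the distinct clusters meeting $A$.*

*(v) Given $\mathcal F_A$, the field $\varphi-\varphi1_{C_A}$ is centred Gaussian with covariance $g^{C_A}$.*

*Proof.* We first prove that
$$\mathbb E[F(\varphi+t)]=\mathbb E\big[Z_n^t\,F(\varphi+t(1-h_{K_n}))\big].\tag{3.2}$$
Let $B=B_m$ with $m\ge n$, let $Y=\langle e_B,\varphi\rangle$, and let $Z=e^{tY-t^2\operatorname{cap}B/2}$. The Cameron–Martin formula gives
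$$\mathbb E[F(\varphi+t)]=\mathbb E[Z\,F(\varphi+t(1-h_B))].$$
By (F3) and (2.1), given $\mathcal F_n$, the variable $Y$ has mean $Y_n$, variance $\operatorname{cap}B-\operatorname{cap}K_n$, and covariance $h_B-h_{K_n}$ with $\varphi$. The Cameron–Martin formula for the conditional law gives
$$\mathbb E[Z\,F(\varphi+t(1-h_B))\mid\mathcal F_n]=Z_n^t\;\mathbb E[F(\varphi+t(1-h_{K_n}))\mid\mathcal F_n].$$
This proves (3.2). Taking $F=1$ shows that $Z_n^t=\mathbb E[Z\mid\mathcal F_n]$ for all $n\le m$. Hence $(Z_n^t)_n$ is a positive martingale of mean one.

**(i)** Finiteness of the capacity is known [DPR22], but it follows at once from (3.2). Take $A=\{x\}$ and $t>0$. On $\{\varphi_x<0\}$ we have $Y_n\le0$, so
$$\mathbb P(\varphi_x<-t)=\mathbb E[Z_n^t;\ \varphi_x<0]\le\mathbb E[e^{-t^2\operatorname{cap}K_n/2};\ \varphi_x<0].\tag{3.3}$$
Let $n\to\infty$ and then $t\downarrow0$. We get $\mathbb P(\operatorname{cap}C_x<\infty,\ \varphi_x<0)\ge\frac12$. By symmetry and subadditivity of capacity, $\operatorname{cap}C_A<\infty$ a.s. for every finite $A$.

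The martingales $Z_n^1$ and $Z_n^{-1}$ have finite limits, and the product of these limits is $e^{-\operatorname{cap}C_A}>0$. So both limits are positive, and $Y_n$ has a finite limit.

**(ii)** Let $F$ be a test function and $R<\infty$. Apply (3.2) to $f\mapsto F(f)1\{\operatorname{cap}K_n(A,f)\le R\}$:
$$\mathbb E[F(\varphi+t);\ \operatorname{cap}K_n(A,\varphi+t)\le R]=\mathbb E[Z_n^t\,F(\varphi+t(1-h_{K_n}));\ \operatorname{cap}K_n\le R].$$
On $\{\operatorname{cap}K_n\le R\}$ we have $(Z_n^t)^2\le e^{t^2R}Z_n^{2t}$. So the integrands on the right are bounded in $L^2$, and we may let $n\to\infty$. The two events decrease to $\{\operatorname{cap}C_A(\varphi+t)\le R\}$ and $\{\operatorname{cap}C_A\le R\}$. The resulting identity of finite measures extends to all measurable $F\ge0$. Finally let $R\to\infty$.

**(iii)** The case $t=0$ is (i). For $t>0$ and $A=\{x\}$, we have $Z_n^t\le1$ on $\{\varphi_x<0\}$. Let $n\to\infty$ in the equality in (3.3), and apply (3.1). This gives
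$$\mathbb P(\varphi_x+t<0)=\mathbb P\big(\varphi_x+t<0,\ \operatorname{cap}C_x(\varphi+t)<\infty\big).$$
Now let $x$ range over a countable dense set.

**(iv)** For a single point, $Y_{\{x\}}=\operatorname{sgn}(\varphi_x)M_x$ by definition. To prove additivity, we compute one Radon–Nikodym derivative in two ways.

Regard $C_A$ and $Y_A$ as functions on $C(\widetilde G,\mathbb R)$, defining $Y_A$ by a limsup. Let $P$ be the law of $\varphi+1$, let $Q_A$ be the law of $\varphi+1-h_{C_A}$, and let $\Omega_A=\{\operatorname{cap}C_A<\infty\}$. Formula (3.1) says that
$$1_{\Omega_A}P=e^{Y_A-\operatorname{cap}C_A/2}\,Q_A.\tag{3.4}$$
For $x\in A$, let $\tau_x$ be the involution that changes the sign of a function on its cluster at $x$. By (F2), it preserves the law of $\varphi$. It also preserves $Q_A$, because it leaves $C_A$ unchanged and
$$\tau_x(\varphi+1-h_{C_A})=\tau_x\varphi+1-h_{C_A}.$$
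By (3.4), the image of $P$ under $\tau_x$ therefore has density $\exp(Y_A\circ\tau_x-Y_A)$ with respect to $P$ on $\Omega_A$. The same argument with $\{x\}$ in place of $A$ gives the density $\exp(-2Y_{\{x\}})$ on $\Omega_{\{x\}}\supset\Omega_A$. Hence
$$Y_A\circ\tau_x=Y_A-2Y_{\{x\}}\tag{3.5}$$
holds $P$-a.e. on $\Omega_A$, and so $Q_A$-a.e. by (3.4). Both sides of (3.5) depend only on $f1_{C_A(f)}$. So (3.5) holds a.s. for $\varphi$, and for all its images under compositions of the maps $\tau_y$, $y\in A$.

Now flip the clusters meeting $A$ one at a time. Flipping all of them changes $Y_A$ to $-Y_A$. Thus $-Y_A=Y_A-2\sum_C\operatorname{sgn}(\varphi|_C)M(C)$, which is (iv).

**(v)** By (F3), for points $z_j$ and reals $\theta_j$,
$$\mathbb E\big[e^{i\sum_j\theta_j\varphi_{z_j}}\mid\mathcal F_n\big]=\exp\Big(i\sum_j\theta_j\mathbb E[\varphi_{z_j}\mid\mathcal F_n]-\frac12\sum_{j,k}\theta_j\theta_k\,g^{K_n}(z_j,z_k)\Big).$$
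By martingale convergence, the same formula holds with $\mathcal F_A$ and $g^{C_A}$. By (F2), changing the sign of $\varphi$ everywhere outside $C_A$ preserves its law. Hence $\mathbb E[\varphi_z\mid\mathcal F_A]=\varphi_z1_{\{z\in C_A\}}$. ∎

Write $h=h_{C_A}$. Since $h=1$ on $C_A$,
$$(\varphi+b(1-h))^2=\varphi^21_{C_A}+\big(\varphi-\varphi1_{C_A}+b(1-h)\big)^2.$$
Condition on $\mathcal F_A$, and use (v) and Lemma 6 with $D=C_A$. For $a^2=b^2+2v$, every test function $F$ and every integrable $\mathcal F_A$-measurable $W$, we obtain
$$\mathbb E\big[W\,F((\varphi+b(1-h))^2+2\ell_v);\ \ell_v|_{C_A}=0\big]=\mathbb E\big[W\,e^{-v\operatorname{cap}C_A}\,F((\varphi+a(1-h))^2)\big].\tag{3.6}$$

## 4. Proofs of the general results

### Proof of Theorem 1

**(a)** Every cluster contains a point $x$ of a fixed countable dense set. So Proposition 7(i) gives convergence to a finite limit. In (3.4) with $A=\{x\}$, none of $P$, $Q_A$ and $\operatorname{cap}C_A$ depends on the exhaustion. Hence $Y_{\{x\}}$, and with it $M_x$, is determined up to null sets.

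**(b)** On the boundary of a retained cluster, both $\varphi$ and $\ell_u$ vanish. So each retained cluster is a cluster of $\Psi$. Thus $\eta$ is continuous and $|\eta|=\Psi$.

Let $A$ be finite and nonempty. The field $\eta$ is negative on $A$ exactly when all clusters of $\varphi$ meeting $A$ are retained. By Proposition 7(iv),
$$\mathbb P(\eta|_A<0\mid\varphi,\ell_u)=e^{aY_A}\,1\{\varphi|_A<0,\ \ell_u|_{C_A}=0\}.$$
For a test function $F$, it follows that
$$\begin{aligned}
\mathbb E[F(\eta^2);\ \eta|_A<0]&=\mathbb E\big[e^{aY_A}F(\varphi^2+2\ell_u);\ \varphi|_A<0,\ \ell_u|_{C_A}=0\big]\\
&=\mathbb E\big[e^{aY_A-u\operatorname{cap}C_A}\,F((\varphi+a(1-h_{C_A}))^2);\ \varphi|_A<0\big]\\
&=\mathbb E\big[F((\varphi+a)^2);\ (\varphi+a)|_A<0\big].
\end{aligned}$$
The second equality is (3.6) with $b=0$ and $v=u$. The third is (3.1) together with Proposition 7(iii).

For $A=\varnothing$, the first and last expressions are equal by (F1). By inclusion–exclusion, the squares and signs of $\eta$ at finitely many points have the same joint law as those of $\varphi+a$. ∎

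### Proof of Theorem 2

Put $\chi=|\varphi+a(1-h_{C_A})|$. This field does not depend on the signs of the clusters of $\varphi$ that meet $A$. These clusters and their fluxes are the same for $\chi$ as for $\varphi$. Average (3.1) over their signs, using (F2) and Proposition 7(iii)–(iv). For measurable $F\ge0$ this gives
$$\mathbb E[F(|\varphi+a|);\ \operatorname{cap}C_A(\varphi+a)<\infty]=\mathbb E\Big[F(\chi)\,e^{-u\operatorname{cap}C_A}\prod_C\cosh(aM(C))\Big],\tag{4.1}$$
$$\mathbb E[F(|\varphi+a|);\ (\varphi+a)|_A<0]=\mathbb E\Big[F(\chi)\,e^{-u\operatorname{cap}C_A}\prod_C\tfrac12e^{-aM(C)}\Big],\tag{4.2}$$
where the products are over the clusters meeting $A$. By (4.1) and Theorem 1(a), clusters of $\varphi+a$ with finite capacity have finite flux. By (F1), the same holds for $\Psi$.

**(a)** Comparing (4.1) and (4.2) gives
$$\mathbb P\big((\varphi+a)|_A<0\ \big|\ |\varphi+a|\big)=1\{\operatorname{cap}C_A(\varphi+a)<\infty\}\prod_C\frac1{1+e^{2aM(C)}},$$
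where the product is now over the clusters of $\varphi+a$ meeting $A$. Since $A$ is arbitrary, this proves (a).

**(b)** Take $A=\{x\}$ and $s\in[0,1)$, and put $b=a\sqrt s$ and $v=(1-s)u$. Mark each trajectory independently with probability $1-s$. This splits $\ell_u=\ell'+\ell''$ into independent unmarked and marked parts, of levels $su$ and $v$.

Given $\varphi$ and the trajectories, the probability that $\ell''$ vanishes on $C_x(\Psi)$ is $s^{N_x}$. By continuity, $\ell''$ vanishes on $C_x(\Psi)$ if and only if it vanishes on $C_x(\varphi^2+2\ell')$. Therefore, for a test function $F$,
$$\begin{aligned}
\mathbb E[s^{N_x}F(\Psi^2)]&=\mathbb E\big[F((\varphi+b)^2+2\ell_v);\ \ell_v|_{C_x(\varphi+b)}=0\big]\\
&=\mathbb E\big[e^{bY_A-su\operatorname{cap}C_x}F((\varphi+b(1-h_{C_x}))^2+2\ell_v);\ \ell_v|_{C_x}=0\big]\\
&=\mathbb E\big[e^{bY_A-u\operatorname{cap}C_x}F(\chi^2)\big]\\
&=\mathbb E\big[\cosh(bM_x)\,e^{-u\operatorname{cap}C_x}F(\chi^2)\big].
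\end{aligned}$$
The first line uses (F1) at level $su$. The second uses (3.1), and the fact that $\ell_v$ vanishes on a given set of infinite capacity with probability zero (Lemma 6). The third is (3.6), and the fourth uses (F2).

Compare this with (4.1) and (F1). With $C=C_x(\Psi)$, we obtain
$$\mathbb E[s^{N_x}\mid\Psi]=1\{\operatorname{cap}C<\infty\}\,\frac{\cosh(a\sqrt s\,M(C))}{\cosh(aM(C))}.$$
Expanding in powers of $s$ proves (b). ∎

### Proof of Corollary 3

**(a)** Since $\eta\ge\eta^0$, the two fields have the same law if and only if they are a.s. equal. By Lemma 6,
$$\mathbb P(\eta_x\ne\eta^0_x)=\mathbb E\big[e^{-u\operatorname{cap}C_x}(1-e^{-aM_x});\ \varphi_x<0\big].$$
This vanishes if and only if $M_x=0$ a.s. Together with Theorem 1, this proves the first equivalence. The second follows from Theorem 2(b) and (4.1), which give
$$\mathbb P\big(N_x\ge1,\ \operatorname{cap}C_x(\Psi)<\infty\big)=\mathbb E\big[e^{-u\operatorname{cap}C_x}(\cosh(aM_x)-1)\big].\tag{4.3}$$

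**(b)** By (F4), a cluster of $\Psi$ that meets $\mathcal I^u$ contains the range of one of the random walks in the interlacement. Now apply (a). A killed trajectory runs through a half-open cable of finite length, along which $g(z,z)\to0$. Since $\operatorname{cap}\{z\}=1/g(z,z)$, its range has infinite capacity.

**(c)** By Proposition 7(iii) and symmetry, positive clusters of $\varphi-\lambda$ and of $\varphi-b$ have finite capacity. Apply (3.1) with $t=-\lambda$ to the left side, and with $t=-b$ to the right side. Both become
$$\mathbb E\big[e^{-bM_x-b^2\operatorname{cap}C_x/2};\ \varphi_x>0\big].$$

**(d)** If $\tilde h_*>0$, then for some vertex $x$ the event $\{\varphi_x>0,\ C_x\text{ unbounded}\}$ has positive probability. By (3.1), for every $\lambda\in\mathbb R$,
$$\mathbb P\big(\varphi_x>\lambda,\ C_x(\varphi-\lambda)\text{ unbounded}\big)\ge\mathbb E\big[e^{-\lambda M_x-\lambda^2\operatorname{cap}C_x/2};\ \varphi_x>0,\ C_x\text{ unbounded}\big].$$
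The right side is positive, because $M_x$ and $\operatorname{cap}C_x$ are a.s. finite. Hence $\tilde h_*=\infty$. ∎

## 5. Trees

### 5.1 Set-up

Let $G$ be a tree, and let $|y|$ be the generation of a vertex $y$. By Theorem 1(a), we may take $B_n$ to be the union of the cables joining vertices of generation at most $n$. Let $\gamma_y$ be the effective conductance from $y$ to infinity in its subtree of descendants.

If $K$ is a connected simple set, then $e_K(y)$ is the effective conductance from $y$ to infinity through the components of $\widetilde G\setminus K$ attached at $y$. Each boundary point of $K_n(\{o\},f)$ is either a zero of $f$ or a vertex of generation $n$. Hence
$$m_n(f):=\langle e_{K_n(\{o\},f)},|f|\rangle=\sum_{|y|=n}\gamma_y\,|f(y)|\,1\{y\in C_o(f)\}.\tag{5.1}$$

For a ray $\xi$, let $\Pi_n$ be the cable path from $o$ to $\xi_n$, and write $g_k=g(\xi_k,\xi_k)$. Put
$$\Lambda_n(\xi)=\sum_{k\le n}e_{\Pi_n}(\xi_k)\sqrt{g_k}=\sum_{k<n}q_k(\xi)\sqrt{g_k}+\gamma_{\xi_n}\sqrt{g_n}.$$
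The last term is at most $g_n^{-1/2}$, because $\gamma_{\xi_n}\le1/g_n$. On the other hand, Minkowski's inequality gives
$$\Lambda_n\ge\|\langle e_{\Pi_n},\varphi\rangle\|_{L^2}=\sqrt{\operatorname{cap}\Pi_n}\ge g_n^{-1/2}.$$
So (1.1) is equivalent to $\sup_n\Lambda_n(\xi)<\infty$.

The last-exit decomposition for the walk from $o$ gives, for $k\le n$,
$$\nu\{\xi':\text{the last vertex of }\xi'\text{ on }\Pi_n\text{ is }\xi_k\}=g(o,\xi_k)\,e_{\Pi_n}(\xi_k).\tag{5.2}$$
In particular, $\nu\{\xi':\xi'_n=y\}=g(o,y)\gamma_y$ when $|y|=n$.

### 5.2 Proof of Theorem 4: failure of (Isom)

Suppose (1.1) holds with positive harmonic measure. Choose $L$ such that the restriction $\mu$ of $\nu$ to $\{\sup_n\Lambda_n\le L\}$ has mass $|\mu|>0$. Define
$$W_n=\int\frac{|\varphi_{\xi_n}|\,1\{\xi_n\in C_o\}}{g(o,\xi_n)}\,\mu(d\xi).$$
By (5.1) and (5.2), $W_n\le m_n(\varphi)$.

*First moment.* By (F2),
$$\mathbb E\big[|\varphi_y|1\{y\in C_z\}\mid\varphi_z\big]=\mathbb E[\varphi_y\operatorname{sgn}\varphi_z\mid\varphi_z]=|\varphi_z|\,\frac{g(z,y)}{g(z,z)}.\tag{5.3}$$
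Taking $z=o$ gives $\mathbb EW_n=|\mu|\,\mathbb E|\varphi_o|/g(o,o)$. This is positive and independent of $n$.

*Second moment.* Let $y,y'$ be vertices of generation $n$, with last common ancestor $z$. Then $g(z,y)/g(z,z)=g(o,y)/g(o,z)$, since both sides equal the probability of hitting $z$ from $y$. Given $\varphi_z$, the restrictions of $\varphi$ to the components of $\widetilde G\setminus\{z\}$ are independent. So (5.3) gives
$$\frac{\mathbb E[|\varphi_y\varphi_{y'}|;\ y,y'\in C_o]}{g(o,y)g(o,y')}=\frac{\mathbb E[\varphi_z^2;\ z\in C_o]}{g(o,z)^2}.$$

Write $\varphi_z=\alpha\varphi_o+\zeta$, where $\alpha=g(o,z)/g(o,o)$ and $\zeta$ is independent of $\varphi_o$. By (F2) and the Cauchy–Schwarz inequality,
$$\begin{aligned}
\mathbb E[\varphi_z^2;\ z\in C_o]&=\mathbb E\big[(\varphi_z|\varphi_z|-\zeta|\zeta|)\operatorname{sgn}\varphi_o\big]\\
&\le\mathbb E\big[\alpha|\varphi_o|(|\varphi_z|+|\zeta|)\big]\le2g(o,z)\sqrt{\frac{g(z,z)}{g(o,o)}}.
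\end{aligned}$$
Let $z$ now denote the last common ancestor of $\xi_n$ and $\xi'_n$. Using $\mu\le\nu$ and (5.2), we get
$$\mathbb EW_n^2\le\frac2{\sqrt{g(o,o)}}\iint\frac{\sqrt{g(z,z)}}{g(o,z)}\,\nu(d\xi')\,\mu(d\xi)=\frac2{\sqrt{g(o,o)}}\int\Lambda_n\,d\mu\le\frac{2L|\mu|}{\sqrt{g(o,o)}}.$$

By the Paley–Zygmund inequality, there is $\delta>0$ such that $\mathbb P(m_n(\varphi)\ge\delta)\ge\delta$ for all $n$. Hence $\mathbb P(M_o\ge\delta)\ge\delta$, and (Isom) fails by Corollary 3(a).

### 5.3 Proof of Theorem 4: validity of (Isom)

Suppose (1.1) fails for $\nu$-almost every ray. Condition (1.1) depends only on the tail of the ray, and the harmonic measures from different vertices are equivalent as measures on ends. So this hypothesis does not depend on the root. By Corollary 3(a), it suffices to prove that $M_o=0$ a.s.

*Step 1: a fixed ray.* Fix $\xi$ with $\sup_n\Lambda_n(\xi)=\infty$, and put
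$$J_n=\Pi_n\cup K_n(\{\xi_0,\dots,\xi_n\},\varphi).$$
We claim that
$$\limsup_n\big(\langle e_{J_n},|\varphi|\rangle+\operatorname{cap}J_n\big)=\infty\quad\text{a.s.}\tag{5.4}$$

For a vertex $w$, let $\sigma(w)$ be the sign of $\varphi$ at the vertex of $\Pi_n$ closest to $w$. Put $V=\langle e_{B_n},\sigma\varphi\rangle$. Let $J$ be either $\Pi_n$ or $J_n$, so that $\sigma$ is determined by $\varphi|_J$. Each component of $\widetilde G\setminus J$ is attached to $J$ at a single point, and $\sigma$ is constant on its vertices. At that point, $\varphi$ either vanishes or has this same sign. Therefore, for vertices $w,w'$,
$$\sigma(w)H_J\varphi(w)=H_J|\varphi|(w),\qquad \sigma(w)\sigma(w')g^J(w,w')=g^J(w,w').$$
By (F3) and (2.1), given $(J,\varphi|_J)$, the variable $V$ is Gaussian with mean $\langle e_J,|\varphi|\rangle$ and variance $\operatorname{cap}B_n-\operatorname{cap}J$. Computing $\mathbb E[e^{-V}]$ with both choices of $J$ gives
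$$\mathbb E\,e^{-\langle e_{J_n},|\varphi|\rangle-\operatorname{cap}J_n/2}=\mathbb E\,e^{-\langle e_{\Pi_n},|\varphi|\rangle-\operatorname{cap}\Pi_n/2}\le\mathbb E\,e^{-\Lambda_n|\mathcal N|},$$
where $\mathcal N$ is standard normal. The last step is Jensen's inequality: $\langle e_{\Pi_n},|\varphi|\rangle/\Lambda_n$ is a convex combination of the variables $|\varphi_{\xi_k}|/\sqrt{g_k}$. The right side tends to $0$ along a subsequence, so Fatou's lemma gives (5.4).

*Step 2: the rays of the trajectories.* There are countably many interlacement trajectories, and they are independent of $\varphi$. By (F4) and the hypothesis, the ray from $o$ to the forward end of each trajectory a.s. has $\sup_n\Lambda_n=\infty$. So a.s. (5.4) holds for all these rays.

On $\{N_o\ge1\}$, the connected set $C_o(\Psi)$ contains $o$ and all vertices of some trajectory. It therefore contains one of these rays, $\xi$. Since $\Psi\ge|\varphi|$, the corresponding sets $J_n$ lie in $\overline{C_o(\Psi)}$. As in (5.1), we get
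$$\operatorname{cap}J_n\le\operatorname{cap}C_o(\Psi),\qquad \langle e_{J_n},|\varphi|\rangle=\sum_{|y|=n,\ y\in J_n}\gamma_y|\varphi_y|\le m_n(\Psi).$$
By (5.4), $C_o(\Psi)$ has infinite capacity or infinite flux. By Theorem 2, it a.s. has infinite capacity in either case. So the left side of (4.3) vanishes at $x=o$, and $M_o=0$ a.s. ∎

### 5.4 Proof of Corollary 5

The cable system is that of the binary tree with resistance $r_n=\lceil n^\beta\rceil$ on each edge between generations $n-1$ and $n$. We apply Theorem 4 to this weighted tree. The resistance from a vertex of generation $n$ to infinity through one given child is
$$R_n=\sum_{j\ge1}2^{1-j}r_{n+j}\asymp(n+1)^\beta .$$
So the tree is transient. For every ray and every $n\ge1$,
$$q_n(\xi)=\frac1{R_n},\qquad \frac2{R_n}\le\frac1{g(\xi_n,\xi_n)}\le\frac2{R_n}+\frac1{r_n}.$$
Thus $g(\xi_n,\xi_n)\asymp n^\beta$, and the series in (1.1) is comparable to $\sum_nn^{-\beta/2}$. By Theorem 4, (Isom) fails exactly when $\beta>2$. By Corollary 3(a), and Corollary 3(c) with $\lambda=0$, the same is true of (Law$_0$). ∎

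**Remark.** The failure for $\beta>2$ can be checked without the flux. For $|y|=n$ we have $g(o,y)\asymp2^{-n}n^\beta$. Lupu's formula [L16, Proposition 5.2] then gives
$$\mathbb P(y\in C_o)=\frac2\pi\arcsin\frac{g(o,y)}{\sqrt{g(o,o)g(y,y)}}=O(2^{-n}n^{\beta/2}).$$
The union of the cables at $y$ has capacity $O(n^{-\beta})$. By subadditivity, $\mathbb E[\operatorname{cap}C_o]=O(\sum_nn^{-\beta/2})<\infty$. In contrast, (Law$_0$) forces $\mathbb E[\operatorname{cap}C_o]=\infty$, as one sees by letting $u\downarrow0$.
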